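# Feedback Increases the Capacity of Almost Every Channel with a Long Finite State Lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a discrete memoryless channel with i.i.d. states that the encoder sees $d$ uses in advance. Output feedback leaves the capacity unchanged for $d=0$ and for $d=\infty$. Weissman and El Gamal asked what happens in between, and a gain was recently established for one channel at $d=1$. We determine when there is a gain for all channels in which any two input–state pairs have an output in common, and so for all channels with positive transition probabilities. If the noncausal and causal capacities coincide, feedback never helps. Otherwise it strictly increases the capacity at every finite lookahead from some threshold on. The second case holds for almost every channel. We also find the largest possible gain: with $N\ge3$ states it is $(\log\log N+\frac12\log(d+1))/(d+1)$ to leading order, as $N$ or $d$ grows. Finally, we prove a dual result for feedforward in source coding with a finite lookahead on the side information.

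## I. Introduction

The capacity of a channel with i.i.d. states depends on when the encoder learns them. Shannon [1] found the capacity when each state is revealed as it occurs, and Gel'fand and Pinsker [2] found it when the whole sequence is revealed beforehand. Feedback increases neither capacity [3], [4]. Weissman and El Gamal [4] studied the intermediate case of a finite lookahead. They gave finite-block bounds on its capacity and asked whether feedback can increase it [4, Sec. VII].

Shemuel, Sabag and Permuter [5] obtained multi-letter formulas for the feedback capacity. They also gave a feedback scheme with one-step lookahead for a binary channel, the ZS-channel. Gorle, Ho and Weissman [6] recently computed both one-step capacities of that channel and found that they differ by about $0.04$ bit. This shows that a gain can occur. It does not say for which channels, whether it occurs for $d\ge2$, or how large it can be. Nor does memory by itself make a gain typical: Zhang, Chen and Wang [7] exhibit a class of finite-state channels in which feedback is almost always useless.

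### A. Studied Model

At time $i$ the encoder knows the message and the states up to time $i+d$. With feedback it also knows the outputs up to time $i-1$. The decoder sees only the outputs. We denote the two capacities by $C_d$ and $C_d^{\rm fb}$. No single-letter formula is known for either when $0<d<\infty$, so we compare them without computing them.

### B. Main Contributions

Our main result, Theorem 1, concerns channels in which any two input–state pairs can produce a common output. For these channels and every finite $d$,
$$C_d>C_0\quad\Longrightarrow\quad C_d^{\rm fb}>C_d .$$
It follows that feedback helps at some lookahead if and only if $C_\infty>C_0$, in which case it helps at all large finite lookaheads. We show that this condition holds for almost every channel.

Next we study the size of the gain, for arbitrary channels. After a suitable stateless channel is placed in parallel, feedback and one step of lookahead come arbitrarily close to the noncausal capacity (Theorem 2). This leads to bounds on the largest gain that match to leading order, jointly in the lookahead and the number of states (Theorem 3). In particular, the gain is unbounded for every fixed $d\ge1$. A channel with three states has a gain at every finite $d\ge1$.

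Finally, Theorem 4 is the counterpart of Theorem 1 for the source coding problem of [4].

### C. Outline and Notation

Section II defines the model. Section III determines when feedback helps, and Section IV how much. Section V treats source coding, and Section VI concludes. Longer proofs are in the Appendix.

Alphabets are finite and logarithms are to base 2. We write $S_i^j=(S_i,\dots,S_j)$, $S^j=S_1^j$ and $S_F=(S_i)_{i\in F}$. Indices beyond the blocklength $n$ are dropped. The binary entropy function is $h$, and $a*b=a(1-b)+b(1-a)$.

## II. System Model and Definitions

A channel $\mathsf W$ consists of a state law $Q_S$ of full support on $\mathcal S$ and a transition law $W(y|x,s)$. We realize it as $Y_i=w(X_i,S_i,Z_i)$, where the states $S_i$ and the noises $Z_i$ are independent i.i.d. sequences.

**Definition 1.** An *encoder* of length $n$ with lookahead $d$ has a finite-valued message $M$, independent of $(S^n,Z^n)$. Its inputs are $X_i=f_i(M,S^{i+d})$ without feedback, and $X_i=f_i(M,S^{i+d},Y^{i-1})$ with feedback. The capacities $C_d$ and $C_d^{\rm fb}$ are the suprema of the rates at which a uniform message can be decoded from $Y^n$ with vanishing average error probability.

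For encoders of the corresponding type,
$$C_d=\sup\tfrac1n I(M;Y^n),\qquad C_d^{\rm fb}=\sup\tfrac1n I(M;Y^n).\tag{1}$$
One inequality is Fano's. The other holds because repeating an encoder on consecutive blocks makes $M\to Y^n$ a memoryless channel. Repetition also lets us restrict $n$ to multiples of any given integer.

We use the classical formulas [1], [2]
$$C_0=\max_{U\text{ independent of }S}I(U;Y),\qquad C_\infty=\max\,[I(U;Y)-I(U;S)].\tag{2}$$
The maxima are over laws $Q_SP_{U,X|S}W$. They are attained with $U$ of bounded cardinality and $X$ a function of $(U,S)$. A map $\mathcal S\to\mathcal X$ is called a *strategy*, and $C_0$ is the capacity of the channel from strategies to outputs.

Since feedback changes neither $C_0$ nor $C_\infty$, we have $C_0\le C_d\le C_d^{\rm fb}\le C_\infty$. Both middle terms are nondecreasing in $d$. An encoder of length $n$ never needs lookahead above $n-1$, so (1) gives $C_d\to C_\infty$.

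**Definition 2.** The channel is *overlapping* if
$$\alpha:=\min_{x,s,x',s'}\sum_y\min\{W(y|x,s),W(y|x',s')\}>0 .$$

Every channel with positive transition probabilities is overlapping. So is every channel followed by an erasure of positive probability.

## III. When Feedback Increases Capacity

### A. Main Result

Let $\gamma$ be the least Euclidean distance between two distinct rows $W(\cdot|x,s)\ne W(\cdot|x',s)$ with the same state. Such rows exist whenever $C_d>0$.

**Theorem 1.** Let the channel be overlapping, let $1\le d<\infty$, and suppose that $\Delta:=C_d-C_0>0$. Put $K=\lceil 2(d\log|\mathcal Y|+1)/\Delta\rceil$. Then
$$C_d^{\rm fb}-C_d\ \ge\ \frac{1}{|\mathcal S|^{d+1}}\left(\frac{\gamma\,\Delta\,\alpha^K}{8K\log|\mathcal Y|}\right)^2>0 .$$

**Proof:** Take an encoder without feedback. For each state, choose one input from each class of inputs with identical rows, and replace $X_i$ by its representative. This does not change the law of $(M,S^n,Y^n)$. Define
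$$A_i=(M,Y^{i-1}),\qquad B_i=S_i^{i+d},\qquad \pi_i(x|a,b)=\Pr(X_i=x\mid A_i=a,B_i=b),$$
$$\delta_i(a,b)=1-\sum_x\pi_i(x|a,b)^2,\qquad \delta_i=\mathbb E\,\delta_i(A_i,B_i),\qquad \delta=\frac1n\sum_i\delta_i .$$
Thus $\delta$ measures how far the inputs are from being functions of the message, the past outputs, and the present and future states. The following two lemmas are proved in Appendix A.

**Lemma 1.** $\displaystyle C_d^{\rm fb}\ge \frac1nI(M;Y^n)+\frac{\gamma^2\delta^2}{4|\mathcal S|^{d+1}}$.

**Lemma 2.** If $K>d$ and $K$ divides $n$, then
$$\frac1nI(M;Y^n)\le C_0+\frac{d\log|\mathcal Y|+1}{K}+2K\alpha^{-K}\delta\log|\mathcal Y| .$$

Since $\Delta\le\log|\mathcal Y|$, the $K$ of the theorem exceeds $d$. Choose encoders with $K\mid n$ and $\frac1nI(M;Y^n)\to C_d$. Lemma 2 gives
$$\liminf\delta\ge \frac{\Delta\alpha^K}{4K\log|\mathcal Y|}.$$
Lemma 1 now gives the result. ∎

**Remark 1.** The lemmas pull in opposite directions. With feedback, the encoder can forget the past states and draw $X_i$ at random from $\pi_i$, without changing the law of $(M,Y^n)$. This is the Derman–Strauch construction of memoryless policies [8]. If $\delta$ is large, the randomness in that draw can carry an additional message. If $\delta$ is small, overlap forces the encoder to nearly ignore the recent past states. An encoder that uses only present and future states is causal when time is reversed, so it cannot exceed $C_0$.

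**Corollary 1.** For an overlapping channel and finite $d$, we have $C_d^{\rm fb}>C_d$ if and only if $C_d^{\rm fb}>C_0$. Hence exactly one of the following holds.

1. $C_\infty=C_0$, and feedback increases the capacity for no $d$.
2. $C_\infty>C_0$, and there is a finite $d_0\ge1$ such that feedback increases the capacity precisely for $d_0\le d<\infty$.

**Proof:** Suppose $C_d^{\rm fb}>C_0$. Then either $C_d=C_0$ or Theorem 1 applies, and both cases give $C_d^{\rm fb}>C_d$. The converse follows from $C_d\ge C_0$. Finally, $C_d^{\rm fb}$ is nondecreasing, starts at $C_0$, and tends to $C_\infty$. ∎

**Corollary 2.** Fix $Q_S$ and alphabets with $|\mathcal S|,|\mathcal X|,|\mathcal Y|\ge2$. For all $W$ in an open set of full Lebesgue measure, feedback increases the capacity at every sufficiently large finite lookahead.

**Proof:** See Appendix B.

**Remark 2.** Some noise assumption is necessary. If the output is a function of the input and the state, feedback tells the encoder nothing new, although lookahead may help. Overlap is not necessary for a gain, however. Neither the ZS-channel of [5], [6] nor the channel of Section IV-B is overlapping.

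### B. Example

Consider a binary memory with defects and read noise, as in Heegard and El Gamal [9]. A cell is stuck at 0 or at 1 with probability $p/2$ each, and otherwise stores the input. It is read through a binary symmetric channel with crossover probability $\epsilon$.

*Claim 1:* For all $0<p<1$ and $0<\epsilon<1/2$, feedback increases the capacity at every sufficiently large finite lookahead.

*Proof:* The channel is overlapping. Only the input to a working cell matters, so $C_0=1-h(\epsilon*\frac p2)$. In (2), let $X=U$. Let $U$ be uniform on a working cell, and let it differ from the stuck value with probability $\theta$ on a defective cell. Then
$$C_\infty\ge 1-h(\epsilon*(p\theta))-p(1-h(\theta)).$$
At $\theta=1/2$ the right side equals $C_0$ and has a negative derivative. Hence $C_\infty>C_0$, and Corollary 1 applies. ∎

## IV. Size of the Feedback Gain

We no longer assume overlap. Let $\mathsf W^k$ be $k$ uses of the channel regarded as one use, and put
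$$\Lambda_k=kC_\infty(\mathsf W)-C_0(\mathsf W^k).$$

### A. Parallel Channels

We first bound the loss caused by a finite lookahead when there is no feedback.

**Proposition 1.** For every channel, every $k\ge1$ and every finite $d$,
$$\frac{\Lambda_k}{k+d}\le C_\infty-C_d\le\frac{\Lambda_{d+1}}{d+1}.$$
In particular, $C_d\le (C_0+dC_\infty)/(d+1)$.

**Proof:** The upper bound follows by using strategies on blocks of length $d+1$. The lower bound is proved in Appendix C.

Thus, without feedback, no finite lookahead attains $C_\infty$ unless $C_0$ already does. Feedback changes this. For a stateless memoryless channel $V$ of capacity $C(V)$, let $\mathsf W\times V$ denote the two channels used in parallel, with independent noises.

**Theorem 2.** For every $\mathsf W$, every $V$ and every $0\le d\le\infty$,
$$C_d(\mathsf W\times V)=C_d(\mathsf W)+C(V).\tag{3}$$
For every $\mathsf W$ and $\varepsilon>0$ there is a $V$ such that
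$$C_1^{\rm fb}(\mathsf W\times V)\ge C_\infty(\mathsf W\times V)-\varepsilon .\tag{4}$$

**Proof:** See Appendix D.

**Remark 3.** In the scheme behind (4), the encoder sends the next state over $V$. The noise of $V$ turns it into a description $U$ with the optimal law in (2). Feedback reveals that description to the encoder in time for the next use of $\mathsf W$. Sending the next state and then reacting to the received symbol is the device of the two-use scheme in [5]. Here we match the noise to the optimal test channel.

### B. Example

Let $S$ be uniform on $\mathbb Z_3$. The input is $(X',X'')\in\{0,1\}\times\mathbb Z_3$, and the output is
$$Y'=S+X',\qquad Y''=X''+Z \pmod 3,$$
where $Z$ is uniform on $\{0,1\}$.

*Claim 2:* For every $1\le d<\infty$,
$$C_d^{\rm fb}=C_\infty=\log3,\qquad C_d\le\log 3-\frac1{3(d+1)} .$$

*Proof:* The second component has capacity $\log(3/2)$. The first has $C_\infty\le\max I(X';Y'|S)=1$. So $C_\infty\le\log3$ by (3).

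To send $T_i\in\mathbb Z_3$, put $X''_{i-1}=S_i-T_i$. Feedback reveals $Z_{i-1}$, and we put $X'_i=Z_{i-1}$. Then $Y'_i-Y''_{i-1}=T_i$, so the rate $\log 3$ is achieved without error.

Without feedback, no strategy makes $Y'$ constant. The first component therefore has $C_0\le\log3-h(1/3)=2/3$. Proposition 1 and (3) complete the proof. ∎

### C. Largest Gain

Let $G_d(N)$ be the supremum of $C_d^{\rm fb}-C_d$ over all channels with at most $N$ states.

**Theorem 3.** Let $N\ge3$ and $1\le d<\infty$, and put $\Gamma=\log\log N+\frac12\log(d+1)$. Then
$$\frac{\Gamma-\frac12\log\Gamma-6}{d+1}\le G_d(N)\le\frac{\Gamma+8}{d+1}.$$

**Proof:** See Appendix E.

**Remark 4.** The upper bound uses the Poisson functional representation of Li and El Gamal [10], who also showed that a logarithmic overhead is unavoidable in functional representation. The term $\frac12\log(d+1)$ parallels the redundancy of exact channel synthesis [11]. We prove the nonasymptotic estimates that we need directly.

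## V. Source Coding with Feedforward

In this section $(X_i,Y_i)$ are i.i.d. source and side-information pairs, and $\rho(x,\hat x)\in[0,\rho_{\max}]$ is a distortion measure. The encoder maps $X^n$ to a message $M$ with at most $2^{nR}$ values. The decoder forms $\hat X_i=g_i(M,Y^{i+d})$, or $\hat X_i=g_i(M,Y^{i+d},X^{i-1})$ if it has feedforward. Let $D_d(R)$ and $D_d^{\rm ff}(R)$ be the infima of the expected per-letter distortion over codes of all lengths.

Feedforward does not help when $d=\infty$ [3]. For $d=0$, it is shown in [4] that
$$D_0(R)=\min\mathbb E\,\rho(X,g(U,Y)),\tag{5}$$
where the minimum is over functions $g$ and Markov chains $U-X-Y$ with $I(U;X)\le R$. This function of $R$ is convex and nonincreasing.

**Theorem 4.** Suppose that some symbol $y^*$ satisfies $\beta:=\min_xP(y^*|x)>0$. Then for all integers $K>d\ge1$,
$$D_d(R)-D_d^{\rm ff}(R)\ge\beta^K\Big(D_0(R)-D_d(R)-\frac{d\rho_{\max}}K\Big).$$
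Hence feedforward strictly reduces the distortion whenever $D_d(R)<D_0(R)$. If $D_\infty(R)<D_0(R)$, it does so at every sufficiently large finite lookahead.

**Proof:** See Appendix F.

## VI. Conclusions

For overlapping channels, feedback increases the capacity at some finite lookahead exactly when noncausal state information is better than causal state information. It then does so at all larger finite lookaheads. This is the case for almost every channel. Over all channels, we determined the largest gain to leading order.

We have not classified the channels that fail to overlap. The bound of Theorem 1 is very small, and the true size of the gain for a typical channel remains open.

## Appendix

### A. Proofs of Lemmas 1 and 2

#### 1) Proof of Lemma 1

Let $\Theta_1,\dots,\Theta_n$ be random tables with entries $\Theta_i(a,b)\sim\pi_i(\cdot|a,b)$. All entries are independent of one another and of $(M,S^n,Z^n)$. Entries for pairs $(a,b)$ of probability zero are fixed arbitrarily. Define a feedback encoder with message $(M,\Theta^n)$ and outputs $Y_i'$ by
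$$X_i'=\Theta_i(A_i',B_i),\qquad A_i'=(M,Y'^{\,i-1}).$$

We claim that $(A_i',B_i)$ and $(A_i,B_i)$ have the same law for all $i\le n+1$. This is clear for $i=1$. Suppose it holds for $i$. Since $\Theta_i$ is independent of $(A_i',B_i)$, the triples $(A_i',B_i,X_i')$ and $(A_i,B_i,X_i)$ have the same law. In both systems, $(Z_i,S_{i+d+1})$ is independent of the triple. In both, the pair at time $i+1$ is the same function of the triple and $(Z_i,S_{i+d+1})$. This proves the claim.

In particular $I(M;Y'^{\,n})=I(M;Y^n)$. By (1) and the chain rule,
$$nC_d^{\rm fb}\ge I(M,\Theta^n;Y'^{\,n})\ge I(M;Y^n)+\sum_iI(\Theta_i;Y_i'|A_i').\tag{6}$$

Fix $i$ and $a$. Put $p(b)=\Pr(B_i=b|A_i=a)$, and let $b_0$ be the first letter of $b$. Given $A_i'=a$ and $\Theta_i$, the law of $Y_i'$ is the random vector
$$\xi=\sum_bp(b)\,W(\cdot\,|\,\Theta_i(a,b),b_0).$$
The terms of this sum are independent. Two independent draws of $\Theta_i(a,b)$ differ with probability $\delta_i(a,b)$, and their rows are then at distance at least $\gamma$. So the row $W(\cdot|\Theta_i(a,b),b_0)$ has total variance at least $\gamma^2\delta_i(a,b)/2$. Therefore
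$$
\begin{aligned}
I(\Theta_i;Y_i'|A_i'=a)&=\mathbb E\,D(\xi\|\mathbb E\xi)
\overset{(a)}{\ge}\tfrac12\,\mathbb E\|\xi-\mathbb E\xi\|_2^2\\
&\ge\frac{\gamma^2}4\sum_bp(b)^2\delta_i(a,b)
\overset{(b)}{\ge}\frac{\gamma^2}{4|\mathcal S|^{d+1}}\Big(\sum_bp(b)\delta_i(a,b)\Big)^2 .
\end{aligned}
$$
Here $(a)$ is Pinsker's inequality together with $\|\cdot\|_1\ge\|\cdot\|_2$. Step $(b)$ uses $\delta_i(a,b)\ge\delta_i(a,b)^2$ and the Cauchy–Schwarz inequality. Average over $a$ and $i$, apply Jensen's inequality, and substitute in (6). ∎

#### 2) Proof of Lemma 2

Divide time into frames of length $K$. Fix a frame $F=\{t+1,\dots,t+K\}$ and put $\Omega=(M,Y^t)$.

*Step 1: the inputs nearly ignore the earlier states of the frame.* Fix $i\in F$, and let $\varphi_i(a,b)$ maximize $\pi_i(\cdot|a,b)$. Since $\max_x\pi_i\ge\sum_x\pi_i^2$,
$$\Pr(X_i\ne\varphi_i(A_i,B_i))\le\delta_i.$$
Let $e(\Omega,S^n)$ be the conditional probability of this event given $(\Omega,S^n)$. There is no feedback, so $(\Omega,S^n)$ determines all inputs. Conditionally on it, $Y_{t+1}^{i-1}$ has the product law
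$$\mu=\prod_{j=t+1}^{i-1}W(\cdot|X_j,S_j).$$

Let $\hat S^n$ be a conditionally independent copy of $S^n$ given $(\Omega,S_i^n)$. Let $\hat X_i$ and $\hat\mu$ be the input and the product law that it determines. Overlap gives
$$\sum_{\mathbf y}\min\{\mu(\mathbf y),\hat\mu(\mathbf y)\}\ge\alpha^K.$$
The two copies have the same $\Omega$ and the same $B_i$. If $X_i\ne\hat X_i$, then for every value $\mathbf y$ of $Y_{t+1}^{i-1}$, the value of $\varphi_i$ differs from at least one of these two inputs. Hence
$$e(\Omega,S^n)+e(\Omega,\hat S^n)\ge\alpha^K\,\mathbf 1\{X_i\ne\hat X_i\}.$$
Taking expectations gives $\Pr(X_i\ne\hat X_i)\le2\alpha^{-K}\delta_i$.

Let $\tilde X_i=\psi_i(\Omega,S_i^n)$ be a most likely value of $X_i$ given $(\Omega,S_i^n)$. The comparison used for $\varphi_i$ gives
$$\Pr(X_i\ne\tilde X_i)\le\Pr(X_i\ne\hat X_i)\le2\alpha^{-K}\delta_i .\tag{7}$$

*Step 2: reversing time within the frame.* For $i\in F$, define
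$$\tilde Y_i=w(\tilde X_i,S_i,Z_i),\qquad U_i=(\Omega,S_{i+1}^n,\tilde Y_{i+1}^{t+K}).$$
The chain rule in reverse order gives
$$I(\Omega;\tilde Y_F)=\sum_{i\in F}I(\Omega;\tilde Y_i|\tilde Y_{i+1}^{t+K})\le\sum_{i\in F}I(U_i;\tilde Y_i).$$
Now $\Omega$ is a function of $(M,S^{t+d},Z^t)$, and $\tilde Y_j$ is a function of $(\Omega,S_j^n,Z_j)$. So for $i>t+d$, the variable $U_i$ is independent of $(S_i,Z_i)$. Also, $\tilde X_i$ is a function of $(U_i,S_i)$. By (2), $I(U_i;\tilde Y_i)\le C_0$ for these $i$. Each of the other $d$ terms is at most $\log|\mathcal Y|$.

By (7) and Fano's inequality,
$$H(Y_F|\tilde Y_F)\le1+2K\alpha^{-K}\log|\mathcal Y|\sum_{i\in F}\delta_i .$$
Combining these bounds,
$$
\begin{aligned}
I(M;Y_F|Y^t)&\le I(\Omega;\tilde Y_F)+H(Y_F|\tilde Y_F)\\
&\le KC_0+d\log|\mathcal Y|+1+2K\alpha^{-K}\log|\mathcal Y|\sum_{i\in F}\delta_i .
\end{aligned}
$$
Summing over the frames proves the lemma. ∎

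### B. Proof of Corollary 2

Both quantities in (2) are continuous in $W$. So the strictly positive $W$ with $C_\infty>C_0$ form an open set, and Corollary 1 applies to each of them. It remains to show that the complement is null.

If $C_0=0$, then all strategies give the same output law, so no row depends on $x$. These channels form a null set, as do the channels with a zero entry. Assume from now on that $W$ is positive and $C_0>0$.

For a strategy $u$, let $P_u(y)=\sum_sQ_S(s)W(y|u(s),s)$. Let $p$ be a law on strategies that attains $C_0$, and let $P=\sum_up(u)P_u$. Choose $u,u'$ in the support of $p$ with $P_u\ne P_{u'}$. Define
$$g_u(s)=\sum_yW(y|u(s),s)\log\frac{P_u(y)}{P(y)} .$$

Let $\zeta:\mathcal S\to\mathbb R$ satisfy $\mathbb E\zeta(S)=0$. In (2), take $X=U(S)$ and
$$P_{U|S}(u|s)=p(u)+\varepsilon\zeta(s),\qquad P_{U|S}(u'|s)=p(u')-\varepsilon\zeta(s),$$
leaving the other probabilities equal to those of $p$. Then $I(U;S)=O(\varepsilon^2)$, while
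$$I(U;Y)=C_0+\varepsilon\,\mathbb E[\zeta(S)(g_u(S)-g_{u'}(S))]+O(\varepsilon^2).$$
Both signs of $\varepsilon$ are allowed. Hence $C_\infty=C_0$ forces $g_u-g_{u'}$ to be constant in $s$.

Let $\mathcal V$ be the linear space of arrays $v(y,s)$ with $\sum_yv(y,s)=0$ for all $s$ and $\sum_sQ_S(s)v(y,s)=0$ for all $y$. Replace $W(y|x,s)$ by $W(y|x,s)+v(y,s)$. This leaves every $P_u$ unchanged, so the same $p,u,u'$ can be used. For two states $s_1\ne s_2$, the difference $(g_u-g_{u'})(s_1)-(g_u-g_{u'})(s_2)$ changes by
$$\sum_y\big(v(y,s_1)-v(y,s_2)\big)\log\frac{P_u(y)}{P_{u'}(y)} .$$
The logarithm is not constant in $y$, so this is a nonzero linear functional on $\mathcal V$. Thus, within each translate of $\mathcal V$, the positive channels with $C_\infty=C_0>0$ lie in a hyperplane. Fubini's theorem completes the proof. ∎

### C. Proof of Proposition 1

Take an encoder without feedback whose length $n$ is a multiple of $k+d$. In each frame of length $k+d$, call the first $d$ times the gap and the last $k$ times the core. Let $\mathcal G$ be the union of the gaps and $\mathcal T$ the union of the cores.

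Given $(M,S_{\mathcal G})$, the inputs on a core depend only on the states of that core and of earlier cores. This is a causal encoder for $\mathsf W^k$ with message $(M,S_{\mathcal G})$. Put $J=(M,Y_{\mathcal T})$. By (1),
$$
\begin{aligned}
I(M;Y^n)&\le I(M;Y_{\mathcal T})+I(J;Y_{\mathcal G})\\
&=I(M,S_{\mathcal G};Y_{\mathcal T})-I(J;S_{\mathcal G})+I(J;Y_{\mathcal G})\\
&\le\frac n{k+d}C_0(\mathsf W^k)+I(J;Y_{\mathcal G})-I(J;S_{\mathcal G}).
\end{aligned}
$$

We bound the last difference as in the converse of [2]. Relabel the gap times as $1,\dots,r$, and put $U_j=(J,Y^{j-1},S_{j+1}^r)$. Telescoping $I(J,S_{j+1}^r;Y^j)$ over $j$ gives
$$I(J;Y^r)=\sum_j\big[I(J,S_{j+1}^r;Y_j|Y^{j-1})-I(S_j;Y^{j-1}|J,S_{j+1}^r)\big].$$
The states are independent, so $I(J;S^r)=\sum_jI(S_j;J,S_{j+1}^r)$. Subtracting,
$$I(J;Y^r)-I(J;S^r)\le\sum_j[I(U_j;Y_j)-I(U_j;S_j)]\le rC_\infty .$$
The last step uses (2). It is valid because, without feedback, $Z_j$ is independent of $(U_j,X_j,S_j)$.

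Since $r=nd/(k+d)$, we obtain $(k+d)C_d\le C_0(\mathsf W^k)+dC_\infty$. This is the lower bound of the proposition. ∎

### D. Proof of Theorem 2

#### 1) Additivity without feedback

Separate coding gives "$\ge$" in (3). For the converse, let $Y'^{\,n}$ be the output of $\mathsf W$, and let $X''^{\,n},Y''^{\,n}$ be the input and output of $V$. Without feedback, $(M,Y'^{\,n})-X''^{\,n}-Y''^{\,n}$ is a Markov chain. Hence
$$I(M;Y'^{\,n},Y''^{\,n})\le I(M;Y'^{\,n})+I(X''^{\,n};Y''^{\,n})\le nC_d(\mathsf W)+nC(V).$$

#### 2) Construction of $V$

Let $P_{U|S}$ and $X=f(U,S)$ attain $C_\infty(\mathsf W)$, with $U\in\mathbb Z_q$. Fix $0<\eta<1$ and put $n_s=\lfloor2^{H(U|S=s)/\eta}\rfloor$.

An input of $V$ is a triple $(s,t,b)$ with $s\in\mathcal S$, $t\in\mathbb Z_q$ and $b\in\{1,\dots,n_s\}$. The output is $(U+t,E)$, where $U\sim P_{U|S}(\cdot|s)$. Independently of $U$, the variable $E$ equals $(s,b)$ with probability $\eta$ and is an erasure otherwise. The purpose of $E$ is to make all inputs almost equally informative.

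Consider the reference output law with independent components, in which the first is uniform and the second gives mass $\eta/(|\mathcal S|n_s)$ to each $(s,b)$ and mass $1-\eta$ to the erasure. The output law of the input $(s,t,b)$ has divergence
$$\log q-H(U|S=s)+\eta\log(|\mathcal S|n_s)$$
from it. Capacity is at most the largest such divergence, so
$$C(V)\le\log q+\eta\log|\mathcal S|.\tag{8}$$

#### 3) Feedback scheme

For $i=2,\dots,n$, let $T_i\in\mathbb Z_q$ and $b_{i,s}\in\{1,\dots,n_s\}$, $s\in\mathcal S$, be independent uniform message symbols. At time $i-1$ the encoder sends $(S_i,T_i,b_{i,S_i})$ over $V$, whose output is $(U_i+T_i,E_i)$. From feedback it learns $U_i$. At time $i$ it sends $f(U_i,S_i)$ over $\mathsf W$, whose output is $Y_i$.

Different values of $i$ involve independent states and noises, and $(U_i,S_i,Y_i)$ has the optimal law. Write $\mathbf b=(b_s)_{s\in\mathcal S}$ and drop the index $i$. Letting $n\to\infty$ in (1),
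$$
\begin{aligned}
C_1^{\rm fb}(\mathsf W\times V)&\ge I(T,\mathbf b;U+T,Y,E)\\
&\ge I(T;U+T,Y)+I(\mathbf b;E)\\
&=\log q-H(U|Y)+\eta\,\mathbb E\log n_S\\
&\ge\log q-H(U|Y)+H(U|S)-\eta\\
&=\log q+C_\infty(\mathsf W)-\eta .
\end{aligned}
$$
The second line uses the independence of $T$ and $\mathbf b$. The fourth uses $\lfloor x\rfloor\ge x/2$ for $x\ge1$. By (3) and (8), inequality (4) holds once $\eta(1+\log|\mathcal S|)\le\varepsilon$. ∎

### E. Proof of Theorem 3

We have $C_d^{\rm fb}\le C_\infty$, and passing from $\mathsf W$ to $\mathsf W\times V$ adds no states. Theorem 2 therefore gives
$$G_d(N)=\sup_{|\mathcal S|\le N}(C_\infty-C_d).\tag{9}$$
By Proposition 1, it remains to estimate $\Lambda_k$.

#### 1) Upper bound

We show that every channel with at most $N$ states satisfies
$$\Lambda_k\le\log(\sqrt k\log N)+8.\tag{10}$$
Taking $k=d+1$ then gives the upper bound of the theorem.

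Let $(\mathbf U,\mathbf S,\mathbf Y)$ consist of $k$ i.i.d. copies of an optimal triple in (2), with $X$ a function of $(U,S)$. Put $r(\mathbf u,\mathbf s)=P(\mathbf u|\mathbf s)/P(\mathbf u)$ and $\iota=\log r(\mathbf U,\mathbf S)$.

We generate $\mathbf U$ as in [10]. Let $\Pi=(\tilde{\mathbf U}_j,T_j)_{j\ge1}$ be independent of $\mathbf S$, where the $T_j$ are the arrival times of a unit-rate Poisson process and the marks $\tilde{\mathbf U}_j$ are i.i.d. with law $P_{\mathbf U}$. Let $J$ minimize $T_j/r(\tilde{\mathbf U}_j,\mathbf S)$, and set $\mathbf U=\tilde{\mathbf U}_J$.

Given $\mathbf S=\mathbf s$, the rescaled points form a unit-rate Poisson process with marks of law $P(\cdot|\mathbf s)$. So $\mathbf U$ has the required law, and the minimum is a unit exponential independent of $\mathbf U$. Given also $\mathbf U=\mathbf u$ and the minimum $\theta$, the other points form a restriction of the original process. Of these, $J-1$ arrive before time $\theta r(\mathbf u,\mathbf s)$. Hence, as in [10], [12],
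$$\mathbb E[J|\mathbf U,\mathbf S]\le1+2^\iota .$$

The process $\Pi$ determines a strategy for $\mathsf W^k$ and is independent of $\mathbf S$. With $L=\lceil\iota\rceil$,
$$C_0(\mathsf W^k)\ge I(\Pi;\mathbf Y)\ge I(\mathbf U;\mathbf Y)-H(\mathbf U|\Pi)\ge kI(U;Y)-H(J|L)-H(L).$$

A positive integer variable of mean $\mu$ has entropy at most $\log(e\mu)$. Also $\mathbb E\max(-\iota,0)\le(\log e)/e$, because $\log x\le(\log e)x/e$. Therefore
$$H(J|L)\le\mathbb E\log\big(e(1+2^L)\big)\le\log e+2+\mathbb E\max(\iota,0)\le kI(U;S)+4 .$$

To bound $H(L)$, consider the nonnegative variables $-\log Q_S(S)$ and $-\log P(S|U)$. Each exceeds $\log N+t$ with probability at most $2^{-t}$. So each has $L^2$ norm at most $\log N+\sqrt2\log e\le2.3\log N$. Their difference is the single-letter information density, and it has $L^2$ norm at most $3.3\log N$. The standard deviation of $L$ is thus at most $3.3\sqrt k\log N+\frac12$. The maximum-entropy bound for integer variables gives
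$$H(L)\le\tfrac12\log\big(2\pi e(\operatorname{Var}L+\tfrac1{12})\big)\le\log(\sqrt k\log N)+4.$$
This proves (10).

#### 2) Lower bound

Put $\ell=\lfloor\log_4(N+1)\rfloor$ and $m=2\ell-1$. Then $\ell\ge\max\{1,\frac14\log N\}$. Let the state be a string of fair bits whose length $|S|$ is uniform on $\{0,\dots,m\}$. There are $4^\ell-1\le N$ states. The input is a string of $m$ bits, and the output is the input with its first $|S|$ bits overwritten by $S$. Taking $X$ uniform and $U=Y$ in (2) gives
$$C_\infty\ge m-\mathbb E|S|.$$

Let $T=\sum_{j=1}^k|S_j|$ and $\kappa=\max_t\Pr(T=t)$. Write $|S_j|=R_j+\ell R_j'$, with $R_j$ uniform on $\{0,\dots,\ell-1\}$ and $R_j'$ an independent fair bit. Given $R_2,\dots,R_k$, the value of $T$ determines both $R_1$ and $\sum_jR_j'$. Hence
$$\kappa\le\frac1\ell\,2^{-k}\binom k{\lfloor k/2\rfloor}\le\frac1{\ell\sqrt k}.$$

Fix any strategy for $\mathsf W^k$, and let $q$ be the law of $Y^k$. The output $y^k$ can occur only if each $S_j$ is a prefix of $y_j$. So $\Pr(Y^k=y^k,T=t)\le\kappa2^{-t}$. For every $\theta>0$,
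$$\Pr\big(2^Tq(Y^k)\ge\theta\big)\le\sum_{y^k}\ \sum_{t:\,2^{-t}\le q(y^k)/\theta}\kappa2^{-t}\le\frac{2\kappa}\theta .$$
Integrating this tail bound gives $\mathbb E[T+\log q(Y^k)]\le\log(2e\kappa)$. Equivalently,
$$H(Y^k)\ge k\,\mathbb E|S|-\log(2e\kappa).$$
This holds for every strategy, so $C_0(\mathsf W^k)\le k(m-\mathbb E|S|)+\log(2e\kappa)$. Consequently
$$\Lambda_k\ge-\log(2e\kappa)\ge\log(\sqrt k\log N)-5 .$$

Note that $\Gamma>1$, and choose $k=\lceil(d+1)/\Gamma\rceil$. Then
$$\Lambda_k\ge a:=\Gamma-\tfrac12\log\Gamma-5,\qquad k+d\le(d+1)(1+1/\Gamma).$$
If $a\ge0$, then (9) and Proposition 1 give $(d+1)G_d(N)\ge a(1-1/\Gamma)\ge a-1$. If $a<0$, the claimed bound follows from $G_d(N)\ge0$. ∎

### F. Proof of Theorem 4

Take a code without feedforward, with distortion $D$. By repetition we may assume that $K$ divides $n$. Put $B_i=Y_i^{i+d}$ and $E_i=(M,X^{i-1},B_i)$, and define the regret
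$$r_i(\hat x)=\mathbb E[\rho(X_i,\hat x)|E_i]-\min_{\hat x'}\mathbb E[\rho(X_i,\hat x')|E_i]\ge0 .$$
Choosing the minimizers gives a feedforward decoder. Its distortion $D^*$ is at least $D_d^{\rm ff}(R)$.

Given $X^{i-1}$, the sequence $Y^{i-1}$ is independent of $(M,X_i^n,Y_i^n)$, a fact also used in [13]. So any decoder without feedforward has distortion $D^*$ plus its average expected regret.

*Step 1: removing the recent side information.* For $i$ in the frame $F=\{t+1,\dots,t+K\}$, replace $Y_{t+1}^{i-1}$ by copies of $y^*$ and define
$$\tilde X_i=g_i(M,Y^t,y^*,\dots,y^*,B_i).$$
Given $(E_i,Y^t)$, the symbols $Y_{t+1},\dots,Y_{i-1}$ all equal $y^*$ with probability at least $\beta^K$. On that event $\hat X_i=\tilde X_i$. Regrets are nonnegative, so $\mathbb E\,r_i(\hat X_i)\ge\beta^K\,\mathbb E\,r_i(\tilde X_i)$. The distortion $\tilde D$ of the new decoder therefore satisfies
$$D-D^*\ge\beta^K(\tilde D-D^*)\ge\beta^K(\tilde D-D).\tag{11}$$

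*Step 2: reversing time within each frame.* Put $U_i=(M,Y^t,Y_{i+1}^{t+K})$, so that $U_i-X_i-Y_i$ is a Markov chain. Since the pairs are i.i.d. and $M$ is a function of $X^n$,
$$
nR\ge\sum_FI(M;X_F|X^t)=\sum_F\sum_{i\in F}I(M,X^t,X_{i+1}^{t+K};X_i)\ge\sum_iI(U_i;X_i).
$$
The last step holds because $(Y^t,Y_{i+1}^{t+K})$ is independent of $(M,X_i)$ given $(X^t,X_{i+1}^{t+K})$.

By (5) and convexity, the best estimates of $X_i$ from $(U_i,Y_i)$ have average distortion at least $D_0(R)$. Except at the last $d$ times of each frame, $\tilde X_i$ is a function of $(U_i,Y_i)$. Hence $\tilde D\ge D_0(R)-d\rho_{\max}/K$.

Substitute this in (11), use $D^*\ge D_d^{\rm ff}(R)$, and let $D\to D_d(R)$. This proves the inequality. If $D_d(R)<D_0(R)$, its right side is positive for large $K$. The last statement follows because $D_d(R)\to D_\infty(R)$, as a code of length $n$ never needs lookahead above $n-1$. ∎

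## References

[1] C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Dev.*, vol. 2, pp. 289–293, 1958.

[2] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, vol. 9, pp. 19–31, 1980.

[3] N. Merhav and T. Weissman, "Coding for the feedback Gel'fand–Pinsker channel and the feedforward Wyner–Ziv source," *IEEE Trans. Inf. Theory*, vol. 52, pp. 4207–4211, 2006.

[4] T. Weissman and A. El Gamal, "Source coding with limited-look-ahead side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 52, pp. 5218–5239, 2006.

[5] E. Shemuel, O. Sabag and H. H. Permuter, "Finite-state channels with feedback and state known at the encoder," *IEEE Trans. Inf. Theory*, vol. 70, pp. 1610–1628, 2024.

[6] A. Gorle, M. Ho and T. Weissman, "Feedback can increase capacity of a DMC with one-step state lookahead at the encoder," arXiv:2612.32614, 2026.

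[7] X. Zhang, J. Chen and G. Wang, "Feedback does not increase the capacity of approximately memoryless surjective POST channels," arXiv:2603.08886, 2026.

[8] C. Derman and R. E. Strauch, "A note on memoryless rules for controlling sequential control processes," *Ann. Math. Statist.*, vol. 37, pp. 276–278, 1966.

[9] C. Heegard and A. El Gamal, "On the capacity of computer memory with defects," *IEEE Trans. Inf. Theory*, vol. 29, pp. 731–739, 1983.

[10] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, pp. 6967–6978, 2018.

[11] S. M. Sriramu and A. B. Wagner, "Optimal redundancy in exact channel synthesis," in *Proc. IEEE Int. Symp. Inf. Theory*, 2024.

[12] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory*, vol. 67, pp. 2624–2651, 2021.

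[13] C. Chang and A. Sahai, "The price of ignorance: The impact of side-information on delay for lossless source-coding," arXiv:0712.0873, 2007.
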